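# Iterating with supports of size λ, with and without diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every uncountable λ = λ^{<λ} we define a class of λ-proper forcing notions and prove, without assuming any diamond principle, that it is closed under λ-support iteration. It strictly contains Eisworth's forcings proper over diamonds and the Rosłanowski–Shelah forcings proper over semi-diamonds. We also prove that every λ-strategically closed forcing adding a subset of λ forces ◇(S) for every ground-model stationary S. For products, a guessing principle is necessary: under CH, ◇ holds if and only if the full-support product of ω₁ copies of ω₁-Sacks forcing preserves ω₂.

## 1. Introduction

Throughout, λ = λ^{<λ} is uncountable and D is a normal filter on λ containing the clubs. We write q ≤ p when q is stronger. "λ-support" means support of size at most λ. The principle ◇_D asserts that some sequence guesses every subset of λ on a D-positive set.

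A model N ≺ H(χ) is *suitable* if |N| = λ, N^{<λ} ⊆ N, and N contains the relevant parameters. A forcing Q is *λ-proper* if, for every suitable N, each p ∈ N∩Q has an (N,Q)-generic extension.

### Previous results

λ-properness is not preserved by λ-support iteration, even for <λ-closed λ⁺-c.c. iterands (Shelah; see [R]). The main positive results for general λ are the following.

* Eisworth [E] proved preservation of *properness over D-diamonds*. Rosłanowski and Shelah [RS01] gave a preservation theorem for *properness over D-semi diamonds*. Both assume <λ-closed iterands and a diamond on every D-positive set. Whether the two properties are equivalent is left open in [E] and [RS07].
* Rosłanowski and Shelah [RS19] generalized and corrected [RS01]. Their *purely sequential properness* covers further tree forcings and gives λ-proper iterations. They assume a diamond, and a form of strategic completeness in which the opponent moves first at limits.
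* Under ◇_λ, Baumgartner [B76] showed that products of λ-Silver forcing preserve λ⁺. Kanamori [K] did the same for products and iterations of λ-Sacks forcing.
* Mildenberger and Shelah [MS] removed the diamond from Kanamori's iteration theorem by showing that particular tree forcings add one. Their 2026 revision states this for club Miller forcing, and for Sacks forcing when λ is not strongly inaccessible.

### New results

The class of *D-tame* forcings is defined in Section 4.

**Theorem A.**

1. Every D-tame forcing is λ-strategically closed and λ-proper. Every λ-support iteration of D-tame forcings is D-tame. No diamond is assumed.
2. If ◇_D holds, every λ-support product of D-tame forcings is D-tame.
3. Under the hypotheses of [E] and [RS01], the D-tame class strictly contains the classes of both papers, and those two classes are different.
4. For every D, the following are D-tame: λ-Sacks, club Miller, club Laver, λ-Cohen and λ-Hechler forcing; all (λ+1)-strategically closed forcings; and all atomless λ-strategically closed forcings of size λ.

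Thus all these forcings can be mixed in one iteration without collapsing λ⁺.

**Theorem B.** There is a single function F on 2^{<λ} with the following property. If V[G] is a λ-strategically closed extension and x ∈ 2^λ lies in V[G]∖V, then ⟨F(x↾δ) : δ<λ⟩ witnesses ◇_D in V[G] for every normal filter D ∈ V. In particular, ◇_λ(S) holds in V[G] for every stationary S ∈ V.

This extends the diamond-adding theorems of [MS] to all such forcings, all λ = λ^{<λ}, and all stationary sets. I claim no novelty for adding ◇ by σ-closed forcing at ω₁, which I believe is folklore.

Shelah's principle Dl_λ says that there are sets 𝒜_δ ⊆ 2^δ of size <λ such that each x ∈ 2^λ has x↾δ ∈ 𝒜_δ for stationarily many δ. *λ-Silver forcing* consists of the partial functions from λ to 2 with nonstationary domain.

**Theorem C.**

1. λ-Silver forcing preserves λ⁺ if and only if Dl_λ holds.
2. If Dl_λ fails, every full-support product of λ many <λ-closed forcings, each adding a new subset of λ, collapses 2^λ to λ.
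3. Under CH, each of the following forcings preserves ω₂ if and only if ◇ holds: ω₁-Silver forcing; the full-support product of ω₁ copies of ω₁-Sacks forcing; the same product of Add(ω₁,1).

CH + ¬◇ is consistent (Jensen; see [DJ]). So the hypothesis of Theorem A(2) cannot be dropped. It also follows that the remark after Corollary 1.5 in the arXiv version of [MS], which extends their diamond-free result to Silver forcing, fails at ω₁.

**Scope and credit.** For λ ≥ ω₂ the tame class is not contained in the class of [RS19] (Section 6.2). I do not claim that it contains that class, or the classes designed for inaccessible λ, such as those of [RS07].

Fusion guided by a diamond comes from [B76] and [K]. The second phase of our game is modelled on [RS01], and the first abstracts the use of pure extensions in [RS19]. Bernstein-style diagonalization, and letting an early iterand supply the diamond, are ideas used in [MS].

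## 2. Preliminaries

Put H = H(λ), so |H| = λ. A *D-diamond* is a sequence ā = ⟨a_δ : δ<λ⟩ with a_δ: δ→H such that {δ : f↾δ = a_δ} is D-positive for every f: λ→H. By coding, ◇_D holds if and only if there is a D-diamond. "Limit" means nonzero limit.

The *closure game* of length ε below p has two players, Generic (she) and Opponent (he). In round α<ε she plays s_α ≤ p below all earlier moves, and he plays r_α ≤ s_α. A forcing is *ε-strategically closed* if, for each p, she has a strategy that always provides a move.

In an iteration ⟨P_ξ, Q_ξ : ξ<γ⟩, each p(ξ) is a name forced by the trivial condition to belong to Q_ξ. All such names are allowed, up to forced equality. An unadorned ⊩ refers to the trivial condition.

We use the following standard facts; see [B83, §5], [C] and [RS19, §§1–2].

* **(F1)** λ-strategically closed forcing adds no <λ-sequences of ground-model elements. All λ⁺-c.c. and all (λ+1)-strategically closed forcings are λ-proper. A forcing that is λ-proper below densely many conditions is λ-proper. A two-step iteration of λ-strategically closed λ-proper forcings is λ-proper.
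* **(F2)** Let ε ∈ {λ, λ+1}, and let p be a condition in a λ-support iteration. If each p↾ξ forces that Q_ξ is ε-strategically closed below p(ξ), then the iteration is ε-strategically closed below p. (Start a game at each coordinate when it enters the support.)
* **(F3)** In a λ-proper extension, every set of at most λ ordinals is covered by a ground-model set of size λ. Hence λ⁺ is preserved. Moreover, the quotient of a λ-support iteration by a λ-proper initial segment is equivalent to the λ-support iteration of the remaining iterands.

In a λ-strategically closed extension, D denotes the normal filter generated by the old D. A set belongs to it if and only if it contains all limit δ ∈ ⋂_{α<δ} C_α, for some sequence ⟨C_α : α<λ⟩ of members of the old D. The sequence itself may be new.

**Lemma 1.** λ-strategically closed forcing keeps D proper and preserves D-diamonds.

*Proof.* Fix a condition p, a name ḟ for a function λ→H, and names Ċ_α for members of the old D. Play the closure game below p against a winning strategy, with r_α deciding ḟ(α) = f(α) and Ċ_α = C_α. Choose a limit δ ∈ ⋂_{α<δ} C_α. If a D-diamond ā is given, also require f↾δ = a_δ. Then s_δ forces δ ∈ ⋂_{α<δ} Ċ_α and, in the latter case, ḟ↾δ = a_δ. ∎

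## 3. Proof of Theorem B

**Definition of F.** Fix a bijection π: λ→H and put H_δ = π[δ]. For limit δ let

B_δ = {b ∈ 2^δ : b↾α ∈ H_δ for all α<δ}.

We use members of B_δ both as branches and as codes for labelled trees. This ensures that there are no more codes than branches, whatever the size of B_δ.

For b ∈ B_δ let Z_b = {π(α) : b(α) = 1}. For t ∈ B_δ, consider all triples (t↾α, u, v) ∈ Z_b with α<δ. Let x_b(t) be the union of their second entries, and y_b(t) the union of their third entries. Call b *good* if x_b is an injection of B_δ into 2^δ and every y_b(t) is a function δ→H.

There are at most |B_δ| good b, and for each of them the range of x_b has size |B_δ|. By a recursion of length at most |B_δ|, choose t_b ∈ B_δ for each good b so that the strings x_b(t_b) are distinct. Set

F(x_b(t_b)) = y_b(t_b).

On any other string u, let F(u) be the zero sequence of the same length.

**Verification.** Let P be λ-strategically closed, and let p force that ẋ ∈ 2^λ is new. Let ḟ name a function λ→H, and let Ċ_α (α<λ) name members of the old D. It suffices to find a limit δ and an extension of p forcing

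δ ∈ ⋂_{α<δ} Ċ_α and ḟ↾δ = F(ẋ↾δ). (1)

Fix a winning strategy in the closure game below p. By recursion on t ∈ 2^{<λ}, let s_t be its answer to ⟨r_{t↾α} : α<|t|⟩, where |t| is the length of t. Choose r_t ≤ s_t and u_t, v_t, C_t such that:

* r_t forces u_t ⊆ ẋ, ḟ↾|t| = v_t and Ċ_{|t|} = C_t;
* u_t ∈ 2^{<λ} has length at least |t|;
* u_{t⌢0} and u_{t⌢1} are incomparable.

This is possible because P adds no short sequences and the condition s_{t⌢0} = s_{t⌢1} does not decide all of ẋ.

Let Z = {(t,u_t,v_t) : t ∈ 2^{<λ}}, and let z ∈ 2^λ be the characteristic function of π⁻¹[Z]. By normality, D-almost every δ is a limit ordinal such that z↾δ ∈ B_δ and, for all t ∈ 2^{<λ}∩H_δ,

(t,u_t,v_t) ∈ H_δ, |u_t| < δ, and δ ∈ C_t.

Fix such a δ and put b = z↾δ, so that Z_b = Z∩H_δ. For t ∈ B_δ we have

x_b(t) = ⋃_{α<δ} u_{t↾α} and y_b(t) = ⋃_{α<δ} v_{t↾α}.

Both have length δ, and distinct t give distinct x_b(t). So b is good.

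The condition s_{t_b} forces ẋ↾δ = x_b(t_b), ḟ↾δ = y_b(t_b), and δ ∈ Ċ_α for all α<δ. Hence it forces (1).

For the last assertion of the theorem, take D to be the club filter restricted to S. ∎

## 4. Tame forcing

Let ā be a D-diamond and p ∈ Q. The game 𝔊(Q,p,ā) has two consecutive phases, each of length λ.

**Phase 1.** In round δ, Generic chooses a nonempty set X_δ ⊆ Q, and Opponent chooses q_δ ∈ X_δ.

**Phase 2.** They play the closure game below p, with moves s_α and r_α. Together with s_α, Generic announces a label c(α) ∈ H and a set C_α ∈ D.

A *hit* is a limit ordinal δ ∈ ⋂_{α<δ} C_α with c↾δ = a_δ. Generic wins if she can always move and, at every hit δ:

* **(H1)** some member of X_δ is a lower bound of {r_α : α<δ};
* **(H2)** some extension of q_δ is a lower bound of {r_α : α<δ}.

**Definition 2.** Q is *D-tame* if:

* **(T1)** Q is λ-strategically closed and λ-proper;
* **(T2)** Generic has a winning strategy in 𝔊(Q,p,ā) for every p ∈ Q and every D-diamond ā;
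* **(T3)** for densely many p, either p forces ◇_D or Q is (λ+1)-strategically closed below p.

By Theorem B, (T3) is automatic for a λ-strategically closed forcing that adds a new subset of λ. If ◇_D fails, (T2) is vacuous. In an iteration, however, each iterand must be tame in its own intermediate model, where a diamond may have appeared.

**Lemma 3.** If ◇_D holds, then (T2) implies (T1) and (T3).

*Proof.* Phase 2 of a winning strategy witnesses λ-strategic closure. Lemma 1 then gives (T3).

Fix a D-diamond ā, a suitable N, a condition p ∈ N, and a winning strategy σ ∈ N for 𝔊(Q,p,ā). List the open dense sets in N as ⟨I_α : α<λ⟩, and put J_δ = ⋂_{α<δ} I_α ∈ N.

In Phase 1, let Opponent choose q_δ ∈ X_δ∩N, with q_δ ∈ J_δ whenever X_δ∩J_δ ≠ ∅. He can do so because every proper initial segment of Phase 1 belongs to N. Let s₀ ≤ p be the first move of σ in Phase 2. We show that s₀ is (N,Q)-generic.

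Given r ≤ s₀ and β<λ, let Opponent continue with r₀ ≤ r and with r_α ∈ I_α for all α. Since ā is a D-diamond, there is a hit δ>β. By (H1), X_δ∩J_δ ≠ ∅, so q_δ ∈ I_β∩N. By (H2), q_δ is compatible with r. Thus I_β∩N is predense below s₀. ∎

## 5. The iteration theorem

We prove Theorem A(1) and A(2). Let P = P_γ be a λ-support iteration whose iterands Q_ξ are forced to be D-tame. By (F2), every P_ξ is λ-strategically closed.

### 5.1. The case where ◇_D holds

By Lemma 3 it suffices to win 𝔊(P,p,ā) for given p and ā.

**Splitting the diamond.** For i<λ, limit δ>i and β<δ, put

aⁱ_δ(β) = a_δ(max(i,β)+1)(i,β).

Use the value 0 when this is undefined, and for all other δ.

Each āⁱ is a D-diamond. Indeed, given f, let c(α) be the function (j,β) ↦ f(β) on α×α. If δ>i is a limit and c↾δ = a_δ, then aⁱ_δ = f↾δ. By Lemma 1, āⁱ remains a D-diamond in every intermediate model.

**Using old sets.** In an intermediate model, we may assume that a winning strategy announces only members of the old D. If it announces C_α, choose old sets C_{α,β} (β<λ) witnessing C_α ∈ D, and announce ⋂_{α′,β≤α} C_{α′,β} instead. This set is in the old D by (F1). Every hit of the modified play is a hit of the original play.

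**Phase 1.** Let U_δ = supp(p) ∪ ⋃_{β<δ} supp(q_β). At the end of each round, Generic *activates* at most one new coordinate. By bookkeeping, she eventually activates every member of ⋃_δ U_δ. Write i(ξ) for the round in which ξ is activated, and put

w_δ = {ξ : i(ξ)<δ}, w = ⋃_{δ<λ} w_δ.

At each coordinate ξ she maintains P_ξ-names for auxiliary plays, as follows.

*Before activation.* Suppose ξ ∉ w_δ. If ξ ∉ U_δ, put u_δ(ξ) = 1. Otherwise let j be least with ξ ∈ U_j. From round j on she runs a closure game in Q_ξ, below p(ξ) if j = 0 and below q_{j−1}(ξ) otherwise. Her moves u_δ(ξ) follow a winning strategy, and the opposing moves are the q_δ(ξ).

*After activation.* When ξ is activated in round i, she fixes a name σ_ξ for a winning strategy in 𝔊(Q_ξ, q_i(ξ), āⁱ). She fills rounds 0 through i of its Phase 1 using arbitrary legal opposing moves. In each round δ>i, σ_ξ supplies a set X^ξ_δ, and the opposing move is q_δ(ξ).

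Her move X_δ in the main game is the set of all q ∈ P such that

⊩ q(ξ) ∈ X^ξ_δ for ξ ∈ w_δ, and ⊩ q(ξ) ≤ u_δ(ξ) for ξ ∉ w_δ.

This set has a member with support contained in w_δ∪U_δ, so it is nonempty. Any q_δ ∈ X_δ continues all auxiliary plays legally. The construction gives

⊩ q_{i(ξ)}(ξ) ≤ q_δ(ξ) ≤ u_δ(ξ) ≤ p(ξ) for ξ ∈ w∖w_δ. (2)

For ξ ∉ w, all of p(ξ), q_δ(ξ) and u_δ(ξ) are trivial.

**Phase 2.** After each move r_α, Generic privately chooses an extension r′_α ≤ r_α. By mixing names, she arranges that ⊩ r′_α(ξ) ≤ s_α(ξ) for every ξ.

For ξ ∈ w, let s_α(ξ), ċ_ξ(α) and Ċ_{ξ,α} name the answer of σ_ξ to the moves r′_β(ξ), β<α. For ξ ∉ w, let s_α(ξ) be trivial until ξ enters the support of some r′_β. From then on, let it follow a winning closure strategy against the moves r′_β(ξ).

Then s_α has support of size at most λ, and it lies below p and all earlier moves.

She chooses r′_α to decide ċ_ξ(β) and Ċ_{ξ,β} for all ξ ∈ w_{α+1} and β ≤ α. These are fewer than λ names for ground-model objects, so this is possible. Call their values c_ξ(β) and C_{ξ,β}. Since they are P_ξ-names, r′_α↾ξ already forces these values.

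With s_α she announces the function c(α) on α×α given by

c(α)(i(ξ),β) = c_ξ(β) for ξ ∈ w_α and β<α,

with value 0 elsewhere. She also announces

C_α = ⋂{C_{ξ,β} : ξ ∈ w_α, β<α},

where the empty intersection is λ. All these values were decided before round α.

**She wins.** Let δ be a hit and ξ ∈ w_δ. For every β<δ we have a^{i(ξ)}_δ(β) = c_ξ(β) and δ ∈ C_{ξ,β}. Therefore:

Every lower bound of {r′_α↾ξ : α<δ} forces that δ is a hit in the game at ξ. (3)

Define x, y ∈ P as follows. For ξ ∉ w_δ, let x(ξ) = y(ξ) = s_δ(ξ). For ξ ∈ w_δ, let x(ξ) name a member of X^ξ_δ, and let y(ξ) name an extension of q_δ(ξ). Choose each to be a lower bound of {r′_α(ξ) : α<δ} whenever such a choice exists.

By (2), x ∈ X_δ and y ≤ q_δ.

We check by induction on ξ ≤ γ that x↾ξ and y↾ξ are lower bounds of {r′_α↾ξ : α<δ}. Limit steps and coordinates outside w_δ are immediate. At a coordinate in w_δ, apply (3), followed by (H1) and (H2) for σ_ξ.

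So x and y witness (H1) and (H2) in the main game, and P is D-tame.

The same proof, with elements of the factors in place of names, applies to λ-support products. This proves Theorem A(2).

### 5.2. The case where ◇_D fails

Now (T2) is vacuous for P. By (F1), it suffices to show that each p ∈ P has an extension p′ such that one of the following holds:

* P is (λ+1)-strategically closed below p′;
* P is λ-proper below p′, and p′ forces ◇_D.

Let β ≤ γ be least such that some extension of p↾β forces ◇_D in P_β. If there is no such ordinal, put β = γ+1. Note that β>0.

If ξ+1<β, then p↾ξ forces that no extension of p(ξ) forces ◇_D. By (T3), it forces that Q_ξ is (λ+1)-strategically closed below densely many extensions of p(ξ). Since Generic moves first, it forces the same below p(ξ) itself.

By (F2), P_ξ is therefore (λ+1)-strategically closed below p↾ξ for every ξ<β, and also for ξ = β if β is a limit. If β = γ+1, take p′ = p.

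Suppose β ≤ γ. Below p↾β, the forcing P_β is either (λ+1)-strategically closed or such a forcing followed by one tame iterand. So it is λ-proper there. Choose q ≤ p↾β forcing ◇_D, and put p′ = q⌢p↾[β,γ).

By (F3), q forces that the quotient is equivalent to a λ-support iteration of D-tame forcings, in a model of ◇_D. By Section 5.1 the quotient is λ-proper, and by Lemma 1 it preserves ◇_D. By (F1), p′ is as required. This proves Theorem A(1). ∎

## 6. Which forcings are tame

### 6.1. The classes of Eisworth and Rosłanowski–Shelah

Both definitions concern <λ-closed forcings Q.

**Eisworth's definition** (arXiv version of [E]). Let N be suitable. Fix a continuous filtration ⟨N_δ : δ<λ⟩ of N by elementary submodels of size <λ, with ⟨N_β : β≤δ⟩ ∈ N_{δ+1}. A *rule* is a sequence ⟨(A_δ,q*_δ) : δ∈S⟩, with S a D-positive set, such that:

* A_δ ⊆ N_δ∩Q, and q*_δ ∈ N∩Q is a lower bound of A_δ;
* if every subset of A ⊆ N∩Q of size <λ has a lower bound, then A∩N_δ = A_δ for D-positively many δ ∈ S;
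* each open dense set in N contains q*_δ for all large δ ∈ S.

Q is *proper over D-diamonds* if, for every such N, every rule and every p ∈ N∩Q, some q ≤ p forces that for D-almost all δ ∈ S,

Ġ∩N_δ = A_δ implies q*_δ ∈ Ġ. (4)

**The Rosłanowski–Shelah definition** [RS01, §1]. The data are as follows.

* S is D-positive and contains all successor ordinals, 0 ∉ S, and λ∖S is unbounded.
* N is suitable, and the range of h: λ→N includes N∩Q.
* The functions F_δ: δ→δ (δ∈S) are such that every descending λ-sequence in N∩Q has initial segment h∘F_δ for D-positively many δ.
* The conditions q*_δ ∈ N∩Q (δ∈S) form a *candidate*. This means that each open dense set in N contains q*_δ for D-almost all δ ∈ S, and that q*_δ is a lower bound of h∘F_δ whenever δ is a limit and h∘F_δ is descending in Q.

Their game below q builds descending sequences ⟨t⁻_i : i<λ⟩ in N∩Q and ⟨t_i : i<λ⟩ below q, with t_i ≤ t⁻_i, together with sets E_i ∈ D. The generic player moves at i ∈ S, and her opponent at i ∉ S. She wins if the play lasts λ moves and t_δ ≤ q*_δ for every limit δ ∈ S∩⋂_{i<δ} E_i with h∘F_δ = ⟨t⁻_i : i<δ⟩.

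Q is *proper over D-semi diamonds* if, for all such data and all p ∈ N∩Q, she has a winning strategy below some q ≤ p.

Her opponent can begin with any extension of such a q. Hence every extension of q is compatible with q*_δ for D-positively many δ. In particular, q is (N,Q)-generic.

**Proposition 4.** Assume ◇_D. A forcing with either property is D-tame.

*Proof.* By Lemma 3 we need only (T2). Fix p and ā.

During Phase 1, Generic builds a filtration ⟨N_δ⟩ with p and the parameters in N₀, and with q_δ ∈ N_{δ+1}. She also chooses values h(δ) ∈ N_δ∩Q. Since λ^{<λ} = λ, bookkeeping makes N = ⋃_δ N_δ suitable and h onto N∩Q. Let E be the club of δ with h[δ] = N_δ∩Q.

After Phase 1 she lists the open dense sets in N as ⟨I_α : α<λ⟩, and chooses q*_δ ≤ q_δ in N∩⋂_{α<δ} I_α.

*Eisworth's property.* Let A_δ = {h(α) : α<δ, a_δ(α) = 1} if this set has a lower bound, and let A_δ = ∅ otherwise. Her move X_δ is the set of lower bounds of A_δ.

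Applying the diamond to the characteristic function of h⁻¹[A] shows that ⟨(A_δ,q*_δ) : δ<λ⟩ is a rule. Choose q ≤ p and names Ċ_α for old members of D such that q forces (4) for all limit δ ∈ ⋂_{α<δ} Ċ_α.

In Phase 2 she plays s_α ≤ q, deciding Ċ_α = C′_α, so that s_α is either below h(α) or incompatible with it. She announces c(α) = 1 in the first case and c(α) = 0 in the second, and C_α = C′_α∩E.

At a hit δ, the condition s_δ belongs to X_δ and forces Ġ∩N_δ = A_δ. By (4) it forces q*_δ ∈ Ġ, so it is compatible with q_δ. This gives (H1) and (H2).

*The Rosłanowski–Shelah property.* Take S = λ∖({0}∪{α+ω : α<λ}), which belongs to D. Let F_δ = a_δ if a_δ maps δ into δ, and let F_δ be zero otherwise. Her move X_δ is the set of lower bounds of h∘F_δ if that sequence is descending, and Q otherwise.

The q*_δ form a candidate. Choose q ≤ p and a winning strategy in their game. Fix an increasing sequence of ordinals ε_α ∈ λ∖S with ε_α>α.

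In round α of Phase 2, she extends an auxiliary play of that game to length ε_α, using arbitrary legal opposing moves where needed. She plays a lower bound s_α of {t_i : i<ε_α}. She announces an ordinal c(α) with h(c(α)) = t⁻_α, and the set

C_α = (S∩E_α) ∖ (max(c(α),ε_α)+1).

After r_α is played, she makes the opposing move number ε_α in the auxiliary play, with t_{ε_α} ≤ r_α. To see that this is possible, consider the conditions that are either below all t⁻_i (i<ε_α) or incompatible with one of them. They form a dense set in N. Since r_α is (N,Q)-generic, it is compatible with a member of this set lying in N. That member must be below all the t⁻_i. Use it as t⁻_{ε_α}, and use a common extension with r_α as t_{ε_α}.

At a hit δ we have h∘F_δ = ⟨t⁻_i : i<δ⟩. So t_δ ∈ X_δ and t_δ ≤ q*_δ ≤ q_δ. Also ε_α<δ for all α<δ, so t_δ is below every such r_α. This gives (H1) and (H2). ∎

### 6.2. Examples that need no diamond

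We prove Theorem A(4).

**Tree forcings.** For each t ∈ λ^{<λ} fix a <λ-complete filter ℱ_t on λ, possibly principal, whose members have at least two elements. A condition is a nonempty tree T ⊆ λ^{<λ} such that:

* T is closed under unions of chains of length <λ;
* each node t either has exactly one immediate successor, or *splits*, meaning that {j : t⌢j ∈ T} ∈ ℱ_t;
* every node has a splitting extension;
* the union of a nonempty chain of fewer than λ splitting nodes splits.

The order is inclusion, and we allow restriction below a condition. Club filters give club Miller forcing. The filter generated by {0,1}, below 2^{<λ}, gives Sacks forcing.

Every node lies on a cofinal branch, and the splitting levels along each cofinal branch form a club. Together with completeness of the filters, this shows that the intersection of a descending sequence of length <λ is a condition. Its stem is the union of the stems, since that union splits in every tree of the sequence. The generic branch is new, so (T3) holds by Theorem B.

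*Proof of (T1).* Let N be suitable, with open dense sets ⟨I_α : α<λ⟩, and let p ∈ N. Recursively choose conditions p_ν ∈ N, with stems t_ν, starting from p_∅ = p. For every j with t_ν⌢j ∈ p_ν, choose p_{ν⌢j} ≤ p_ν in I_{|ν|}∩N with stem extending t_ν⌢j. Take intersections at limits.

The initial segments of the t_ν form a condition q ≤ p. Its splitting nodes are the t_ν, with the same immediate successors as in p_ν, and its part through t_ν is contained in p_ν. Every r ≤ q contains some t_ν with |ν| = α+1, and so is compatible with p_ν ∈ I_α∩N. Hence q is generic for N.

*Proof of (T2).* In Phase 1, Generic builds descending trees T_δ, starting with T₀ = p and taking intersections at limits. If a_δ is a splitting node of T_δ, she plays

X_δ = {T ≤ T_δ : T has stem a_δ},

and obtains T_{δ+1} by replacing the part of T_δ above a_δ with that of q_δ. Otherwise she plays {p} and puts T_{δ+1} = T_δ.

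From stage δ on, the nodes of length at most δ do not change, nor does whether they split. So T* = ⋂_{δ<λ} T_δ is a condition, provided that every node has a splitting extension. To check this, take a cofinal branch x of T* through the node. Let K_β be its club of splitting levels in T_β. For any limit δ ∈ ⋂_{β<δ} K_β, the node x↾δ splits in T_δ, hence in T*.

In Phase 2 she plays s_α ≤ T* with stem of some length l_α>α. She announces c(α) = stem(s_α)(α) and C_α = λ∖(l_α+1). At a hit δ, the condition r = ⋂_{α<δ} s_α has stem exactly a_δ. Since r ⊆ T_{δ+1} ⊆ T_δ, we get r ∈ X_δ and r ≤ q_δ.

**Linked forcings.** Suppose that Q adds a new subset of λ, and that descending sequences of length <λ have greatest lower bounds. Suppose also that there is ℓ: Q→H such that any two such sequences with the same sequence of ℓ-values have a common lower bound. Cohen, Hechler and club Laver forcing satisfy this, with ℓ the stem.

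Then Q is λ⁺-c.c., so (T1) holds. Theorem B gives (T3).

For (T2), let X_δ consist of the greatest lower bounds of descending δ-sequences whose ℓ-sequence is a_δ. Use {p} if there are none. Announce c(α) = ℓ(s_α) and C_α = λ. At a hit δ, the greatest lower bound of ⟨s_α : α<δ⟩ belongs to X_δ and is compatible with q_δ.

**(λ+1)-strategically closed forcings.** Clauses (T1) and (T3) are immediate. In Phase 1, Generic runs a closure game below p against the moves q_δ. Her set X_δ consists of all extensions of her current move. She then plays Phase 2 by a closure strategy, below a lower bound of all the q_δ. At every limit δ, s_δ witnesses both (H1) and (H2).

**Atomless λ-strategically closed forcings of size λ.** These are λ⁺-c.c. and add a new subset of λ, so (T1) and (T3) hold. Assume Q ⊆ H, and fix a winning closure strategy τ below p.

Let X_δ be the singleton of τ's answer to the sequence ⋃_{α<δ} a_δ(α), if this is a legal sequence of opposing moves. Otherwise let X_δ = {p}. In Phase 2, follow τ and announce c(α) = ⟨r_β : β<α⟩ and C_α = λ. At a hit, X_δ = {s_δ}. ∎

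For λ ≥ ω₂, the last class includes the usual forcing adding a nonreflecting stationary subset of λ∩cof(ω) by initial segments [C]. This forcing lacks the strategic completeness required in [RS19]. An opponent who moves first at limits can keep lengthening the conditions and put each countable limit of their lengths into the set. There is then no lower bound at stage ω₁.

### 6.3. Strictness

We finish Theorem A(3), under the diamond hypothesis of [E] and [RS01]. For Hechler and Cohen forcing, take rules and candidates as constructed in Proposition 4. Strengthen them so that the stem of q*_δ has length greater than δ.

*Hechler forcing has neither property.* Given q, raise its side function above stem(q*_δ)(δ) at every δ. The resulting extension is incompatible with q*_δ for all large δ. For semi-diamonds, this contradicts the observation before Proposition 4. For Eisworth's property it contradicts (4), since by Lemma 1 the equality Ġ∩N_δ = A_δ holds on a D-positive set. Hechler forcing is tame, so both inclusions are strict.

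*Cohen forcing 2^{<λ} is proper over semi-diamonds.* Here Q ⊆ N. The generic player always takes t⁻_i = t_i. At a limit δ ∈ S she plays q*_δ whenever it is a lower bound of the earlier moves. She moves at all successors, so the two sequences have the same lower bounds at limits. Hence she wins.

*Cohen forcing is not proper over diamonds.* Suppose q forces (4) for all limit δ ∈ ⋂_{α<δ} Ċ_α. Build a descending sequence of conditions p_α ≤ q, of length greater than α, deciding Ċ_α = C_α. Put x = ⋃_α p_α.

Choose a limit δ ∈ ⋂_{α<δ} C_α such that A_δ = {x↾α : α<λ}∩N_δ, and such that all p_α (α<δ) and all conditions in N_δ have length less than δ. Then (x↾δ)⌢(1−q*_δ(δ)) extends q, forces δ ∈ ⋂_{α<δ} Ċ_α, and forces (4) to fail at δ. This is a contradiction. ∎

## 7. Proof of Theorem C

### 7.1. If Dl_λ holds, Silver forcing is λ-proper

This is the usual fusion argument. Let N be suitable and contain p and a witness ⟨𝒜_δ⟩ to Dl_λ. Define I_α and J_δ as in Lemma 3.

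Starting from p, build increasing partial functions in N, taking unions at limits. At stage δ, consider each a ∈ 𝒜_δ in turn, and let p′ be the current condition. If there is q ∈ J_δ with p′∪a ⊆ q and δ ∉ dom q, choose one in N and replace p′ by p′∪q↾(δ,λ).

The final union p* is a condition, because the nonstationary ideal is closed under diagonal unions.

Given r ≤ p* and β<λ, choose a descending sequence of conditions r_α ∈ I_α below r, with α ∈ dom r_α. Put x = ⋃_α r_α. There is a limit δ>β such that x↾δ ∈ 𝒜_δ and δ ∉ dom r_α for all α<δ.

The condition r* = ⋃_{α<δ} r_α shows that some q was chosen when a = x↾δ was considered. This q lies in I_β∩N, and q ⊆ r*. Hence p* is generic for N.

### 7.2. If Dl_λ fails, the forcings collapse 2^λ

Since Dl_λ fails, λ is not strongly inaccessible. Let θ<λ be least with 2^θ = λ. Then θ is infinite and |2^{<θ}| < λ.

A *perfect system* is an inclusion-preserving map e: 2^{<θ}→2^{<λ} such that e(u⌢0) and e(u⌢1) are always incomparable. Every perfect system belongs to H. For z ∈ 2^θ put e[z] = ⋃_{i<θ} e(z↾i). For fixed e, these λ strings are pairwise incomparable.

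**Lemma 5.** Let ℰ be a set of fewer than λ perfect systems. There are z(e,m) ∈ 2^θ, for e ∈ ℰ and m ∈ H, such that the strings e[z(e,m)] are incomparable for distinct pairs (e,m).

*Proof.* Discard each e[z] that is an initial segment of some e′(u), with e′ ∈ ℰ and u ∈ 2^{<θ}. For fixed e, each e′(u) discards at most one z, so λ strings remain.

A proper initial segment of e′[z′] is an initial segment of some e′(z′↾i). So two remaining strings that are comparable must be equal. Choose distinct remaining strings for the pairs (e,m) by a recursion of length at most λ. ∎

**Lemma 6.** Assume Dl_λ fails. Suppose a forcing P has names ẏ_δ (δ<λ) for elements of 2^λ with the following property.

(∗) For each p there are a club K and perfect systems e_δ (δ∈K) such that, for every choice of z_δ ∈ 2^θ (δ∈K), some q ≤ p forces e_δ[z_δ] ⊆ ẏ_δ for all δ ∈ K.

Then P adds a map from λ onto (2^λ)^V.

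*Proof.* Fix a bijection ρ: H→λ. For each η<λ apply Lemma 5 to the systems e with ρ(e) ≤ η, obtaining z_η(e,m). Define a partial decoding function by

Φ_η(y) = m if y extends e[z_η(e,m)] for some such e.

In the extension, consider the following recursion on pairs (u,v) of ground-model binary strings of equal length. The successor of (u,v) is Φ_{ρ(u)}(y_{|u|}). At limits, take coordinatewise unions. If the recursion produces an increasing λ-sequence of such pairs, its *output* is the union of the second coordinates.

There are only λ starting pairs. So it suffices to show that, for each ground-model Y ∈ 2^λ, densely many conditions force Y to be an output.

Given p, take K and e_δ from (∗). For δ ∈ K, the set {u ∈ 2^δ : ρ(u) < ρ(e_δ)} has size less than λ. Since Dl_λ fails, there are X ∈ 2^λ and a club E ⊆ K such that

ρ(e_δ) ≤ ρ(X↾δ) for all δ ∈ E.

For δ ∈ E, let δ′ be the next point of E, and put

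z_δ = z_{ρ(X↾δ)}(e_δ, (X↾δ′, Y↾δ′)).

Choose the other z_δ arbitrarily, and take q from (∗). Then q forces that the successor of (X↾δ, Y↾δ) is (X↾δ′, Y↾δ′), for every δ ∈ E. As E is club, the recursion started at δ = min E has output Y. ∎

It remains to verify (∗) for the forcings in question.

*Products.* Let ẏ_δ name a new element of 2^λ added by the δ-th factor, and take K = λ. Using closure and the fact that ẏ_δ is new, build a binary tree of height θ of conditions below p(δ), in which the two successors of each node decide incomparable initial segments of ẏ_δ. These segments form a perfect system e_δ. Let q(δ) be a lower bound along the branch z_δ.

*Silver forcing.* Let ẋ name the generic function, and put ẏ_δ(α) = ẋ(δ+1+α). Extend p so that the complement of its domain is a club, with increasing enumeration ⟨k_i : i<λ⟩. Let K = {k_{θ·j} : j<λ}.

To δ = k_{θ·j} assign the block ⟨k_{θ·j+1+i} : i<θ⟩. These blocks are disjoint from each other and from K. For u ∈ 2^{<θ}, fill the first |u| places of the block with u. Let e_δ(u) be the resulting string strictly between δ and the first unfilled place of the block. This defines a perfect system.

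Filling each block with z_δ leaves the club K outside the domain, and gives the required q.

This proves parts (1) and (2) of Theorem C.

For part (3), Dl_{ω₁} is equivalent to ◇ by a theorem of Kunen [Ku, II.7.14]. The assertion about Silver forcing is then part (1). The two products preserve ω₂ under ◇ by Theorem A(2) and A(4), and they collapse it otherwise by part (2). ∎
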